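\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\A}{\mathcal A}
\newcommand{\Rect}{\mathcal R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\geo}{\mathrm d_{\mathbb S^1}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\cc}{\subset\subset}
\newcommand{\wstar}{\stackrel{*}\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
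\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Joint limits of the $d$-dimensional $N$-clock model]{Joint continuum and large-$N$ limits\\ of the $d$-dimensional $N$-clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of the $N$-clock model on $\e\Z^d$, $d\ge2$, when $\e\to0$ and $N=N_\e$ diverges at an arbitrary rate. For $N_\e\ll1/\e$ the limit couples an anisotropic total variation with the mass of a vortex set of codimension two. For $1/(\e|\log\e|)\ll N_\e\ll1/\e$ we also find the excess energy in the presence of a smooth vortex manifold. These limits were known only in the plane. For $N_\e$ proportional to $1/\e$, a regime left open also in the plane, we obtain a Dirichlet-type energy with piecewise affine density and, if $d=2$, a new renormalized energy.
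\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $N$-clock model is obtained from the ferromagnetic $XY$ model by allowing each spin only $N$ equally spaced directions. For small $N$ its typical defects are walls, as in the Ising model, whereas for large $N$ it shares with the $XY$ model a phase transition driven by vortices~\cite{FS}. This paper describes the passage from walls to vortices at zero temperature, in every dimension, when $N$ diverges as the lattice spacing vanishes.

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded, with Lipschitz boundary. The energy of a spin field $u\colon\e\Z^d\to\Sone$ is
\[
E_\e(u):=\frac12\sum_{\substack{x,y\in\Omega\cap\e\Z^d\\|x-y|=\e}}\e^d|u(x)-u(y)|^2 .
\]
In the clock model $u$ takes values in $\mathcal S_N:=\{e^{2\pi\iota k/N}:k\in\Z\}$, where $\iota$ is the imaginary unit. Cicalese, Orlando, and Ruf let first $\e\to0$ and then $N\to\infty$. In their result $|\cdot|_1$ is the $1$-norm, $|\cdot|_{2,1}$ adds the Euclidean norms of the columns of a matrix, and $\geo$ is the geodesic distance.

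\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{COR}}]\label{t.old}
For fixed $N$, the restriction of $\frac N{2\pi\e}E_\e$ to $\mathcal S_N$-valued fields $\Gamma$-converges in $L^1$ to an interface energy on $BV(\Omega;\mathcal S_N)$. As $N\to\infty$, these energies $\Gamma$-converge to
\[
E(u):=\int_\Omega|\nabla u|_{2,1}\dd x+|\D^{(c)}u|_{2,1}(\Omega)+\int_{\Omega\cap J_u}\geo(u^-,u^+)|\nu_u|_1\dd\Hs^{d-1},\qquad u\in BV(\Omega;\Sone).
\]
\end{theorem}

We take the two limits at the same time. From now on $N_\e\to\infty$, a \emph{clock field} is a spin field with values in $\mathcal S_{N_\e}$, and
\[
\theta_\e:=\frac{2\pi}{N_\e},\qquad\lambda_\e:=\frac{\e|\log\e|}{\theta_\e}.
\]
For $d=2$ the same authors treated the regimes $\lambda_\e\to0$, $\lambda_\e=1$, and $\theta_\e\ll\e$ in~\cite{COR2}, and the regime $\e\ll\theta_\e\ll\e|\log\e|$ in~\cite{COR1}. Their recovery sequences are built around point vortices, and the extension to $d\ge3$ is left open in the introduction of~\cite{COR}. The regime $\theta_\e/\e\to\alpha\in(0,\infty)$ is not covered by these papers in any dimension. We are not aware of later work on either question.

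To state our results we need a substitute for the gradient of the phase. Let $\Rect(\Omega)$ be the group of finite vector measures $k\nu\Hs^{d-1}\mres S$, where $S\subset\Omega$ is countably $\Hs^{d-1}$-rectifiable with unit normal $\nu$ and $k$ is integer valued. The class of \emph{admissible pairs} is
\[
\A(\Omega):=\big\{(e^{\iota\varphi},\D\varphi+2\pi L):\ \varphi\in BV(\Omega),\ L\in\Rect(\Omega)\big\}.
\]
The vorticity of a pair $(u,m)$ is $\frac1{2\pi}\curl m$. For $\lambda\in[0,\infty]$ and $u\in BV(\Omega;\Sone)$ we put
\[
\mathcal E_\lambda(u):=\inf\big\{|m|_1(\Omega)+\lambda|\curl m|(\Omega):\ (u,m)\in\A(\Omega)\big\},
\]
where $|m|_1:=\sum_\ell|m_\ell|$ and $0\cdot\infty=\infty\cdot0=0$. Thus vortices are free if $\lambda=0$, forbidden if $\lambda=\infty$, and otherwise cost $2\pi\lambda$ per unit of $(d-2)$-dimensional mass.

\begin{theorem}[Regime $\e\ll\theta_\e$]\label{t.main}
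Let $d\ge2$, $\e\ll\theta_\e$, and $\lambda_\e\to\lambda\in[0,\infty]$.
\begin{itemize}[leftmargin=*]
\item[i)] (Compactness) Clock fields with $\frac1{\e\theta_\e}E_\e(u_\e)\le C$ have a subsequence converging in $L^1(\Omega;\R^2)$ to some $u\in BV(\Omega;\Sone)$.
\item[ii)] ($\Gamma$-liminf inequality) If clock fields $u_\e$ converge in $L^1$ to $u\in BV(\Omega;\Sone)$, then
\[
\liminf_{\e\to0}\frac1{\e\theta_\e}E_\e(u_\e)\ge\mathcal E_\lambda(u).
\]
\item[iii)] ($\Gamma$-limsup inequality) Every $u\in BV(\Omega;\Sone)$ is the $L^1$-limit of clock fields $u_\e$ with
\[
\limsup_{\e\to0}\frac1{\e\theta_\e}E_\e(u_\e)\le\mathcal E_\lambda(u).
\]
\end{itemize}
Moreover, $\mathcal E_\lambda=E$ if and only if $\lambda=0$.
\end{theorem}

Hence the iterated limit of Theorem~\ref{t.old} describes the joint limit exactly up to the threshold $N_\e\ll1/(\e|\log\e|)$, which does not depend on $d$. For $\lambda>0$ we prove the finer statement in which the pair $(u,m)$ is the variable, see Propositions~\ref{p.lower} and~\ref{p.upper}. No regularity of the vortex set is assumed.

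When $\lambda=\infty$ one can prescribe a vortex set and subtract its diverging energy. Let $Z\in C^\infty(\R^d;\R^2)$ have no zeros on $\partial\Omega$, and let $\nabla Z$ have rank two on $\Sigma:=\Omega\cap\{Z=0\}$. Then $\Sigma$ is a closed oriented $(d-2)$-manifold, and we call
\begin{equation}\label{e.regular}
\mu:=\frac{\nabla Z_1\wedge\nabla Z_2}{|\nabla Z_1\wedge\nabla Z_2|}\,\Hs^{d-2}\mres\Sigma
\end{equation}
a \emph{regular vorticity}. We set
\[
G_\e(u):=\frac{E_\e(u)}{\e\theta_\e}-2\pi\lambda_\e\Hs^{d-2}(\Sigma),\qquad
G(u):=\inf\big\{|m|_1(\Omega):(u,m)\in\A(\Omega),\ \curl m=2\pi\mu\big\}.
\]
The discrete vorticity $\mu_u$ and the flat norm $\|\cdot\|_{\flat,A}$ are defined in Section~\ref{s.prelim}.

\begin{theorem}[Excess energy]\label{t.excess}
Let $d\ge2$, $\e\ll\theta_\e\ll\e|\log\e|$, and let $\mu$ be a regular vorticity. Consider clock fields $u_\e$ such that
\begin{equation}\label{e.rate}
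\lambda_\e\|\mu_{u_\e}-\mu\|_{\flat,A}\to0\qquad\text{for every open }A\cc\Omega .
\end{equation}
\begin{itemize}[leftmargin=*]
\item[i)] (Compactness) If $G_\e(u_\e)\le C$, a subsequence converges in $L^1$ to some $u\in BV(\Omega;\Sone)$.
\item[ii)] ($\Gamma$-liminf inequality) If $u_\e\to u\in BV(\Omega;\Sone)$ in $L^1$, then $\liminf_\e G_\e(u_\e)\ge G(u)$.
\item[iii)] ($\Gamma$-limsup inequality) Every $u\in BV(\Omega;\Sone)$ is the $L^1$-limit of clock fields that satisfy~\eqref{e.rate} and $\limsup_\e G_\e(u_\e)\le G(u)$.
\end{itemize}
\end{theorem}

For $d=2$ the result of~\cite{COR1} is stronger, since it allows all degrees and needs no rate in~\eqref{e.rate}. For $d\ge3$ a vortex can lower its energy by shrinking, and the rate in~\eqref{e.rate} is optimal (Remark~\ref{r.sharp}).

It remains to consider $\theta_\e/\e\to\alpha\in[0,\infty)$. Let $g_0:=0$ and, for $\alpha>0$,
\[
g_\alpha(t):=\alpha^2\tau(1-\tau),\qquad\tau:=t/\alpha-\lfloor t/\alpha\rfloor .
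\]
For $\alpha>0$ the convex function $f_\alpha(t):=t^2+g_\alpha(t)$ is the piecewise affine interpolation of $t^2$ with nodes in $\alpha\Z$, while $f_0(t):=t^2$. If $d=2$, we fix $M\ge0$ distinct points $x_h\in\Omega$ and signs $d_h=\pm1$. If $d\ge3$, we take $M=0$. Put
\[
\mu:=\sum_{h=1}^Md_h\delta_{x_h},\qquad v_\mu(x):=\prod_{h=1}^M\Big(\frac{x-x_h}{|x-x_h|}\Big)^{d_h},\qquad\Omega_r:=\Omega\sm\bigcup_{h=1}^M\ol{B_r(x_h)} .
\]
On $X_\mu:=\{v_\mu z:z\in H^1(\Omega;\Sone)\}$ we define
\[
\mathcal W_\alpha(u):=\lim_{r\to0}\Big(\int_{\Omega_r}\sum_{\ell=1}^df_\alpha(|\partial_\ell u|)\dd x-2\pi M|\log r|\Big)+M\gamma,
\]
where $\gamma$ is the core energy of the $XY$ model (Theorem~\ref{t.XY}). For $M=0$ this is the functional $\int_\Omega\sum_\ell f_\alpha(|\partial_\ell u|)\dd x$ on $H^1(\Omega;\Sone)$.

\begin{theorem}[Regime $\theta_\e/\e\to\alpha$]\label{t.alpha}
Let $\theta_\e/\e\to\alpha\in[0,\infty)$ and $W_\e:=\e^{-2}E_\e-2\pi M|\log\e|$. Consider clock fields $u_\e$ and, if $M\ge1$, require that $\|\mu_{u_\e}-\mu\|_{\flat,A}\to0$ for every open $A\cc\Omega$.
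\begin{itemize}[leftmargin=*]
\item[i)] (Compactness) If $W_\e(u_\e)\le C$, a subsequence converges in $L^1$ to some $u\in X_\mu$.
\item[ii)] ($\Gamma$-liminf inequality) If $u_\e\to u\in X_\mu$ in $L^1$, then $\liminf_\e W_\e(u_\e)\ge\mathcal W_\alpha(u)$.
\item[iii)] ($\Gamma$-limsup inequality) Every $u\in X_\mu$ is the $L^1$-limit of such clock fields with $\limsup_\e W_\e(u_\e)\le\mathcal W_\alpha(u)$.
\end{itemize}
\end{theorem}

The functional $\mathcal W_0$ is the limit of the $XY$ model~\cite{ADGP,BCDP}. Since $\mathcal W_\alpha\ne\mathcal W_0$ for $\alpha>0$, the condition $\theta_\e\ll\e$ of~\cite{COR2} is also necessary for the two models to have the same limit in this sense.

All upper bounds come from one observation. Suppose that we round the phase of an $\Sone$-valued field to $\theta_\e\Z$, using the same random threshold at every site. An increment $a$ of the phase then becomes a random multiple of $\theta_\e$ with mean $a$ and variance $g_{\theta_\e}(a)\le\theta_\e|a|$. On average a bond therefore costs at most $a^2+\theta_\e|a|$. The first term produces the vortex energy and the second the total variation, and nothing has to be glued near the singular set. Rounding of this kind is classical in quantization and in discrete optimization, and a similar average is used for $BV$ liftings in~\cite{DI}.

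For the lower bounds we show that the lattice energy dominates a Ginzburg--Landau energy with no loss in the constant (Lemma~\ref{l.GL}). This sharpens the interpolation argument of~\cite{AC}. We also use the following earlier ideas. Admissible pairs play the role of the Cartesian currents in~\cite{GMS,COR1,COR2}. Maps with prescribed polyhedral singularities, and the reduction to multiplicity one, are used as in~\cite{ABO1,ABO}. Lower bounds by slicing across a vortex line appear, for instance, in~\cite{CJ,RSS}.

We do not obtain the expansion of $\e^{-2}E_\e$ up to order one around a vortex manifold for $d\ge3$, nor Theorem~\ref{t.excess} for nonsmooth $\Sigma$.

\section{Notation and preliminary results}\label{s.prelim}

We identify $\R^2$ with $\mathbb C$ and write $z\times z':=z_1z_2'-z_2z_1'$ and $j(w):=w\times\nabla w$. If $|w|=1$, then $|j(w)_\ell|=|\partial_\ell w|$. The letters $A,A'$ denote bounded open sets.

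For a vector distribution $m$ we set $\curl m:=(\partial_km_h-\partial_hm_k)_{k<h}$, and we use the Euclidean norm on these components. Hodge duality identifies $\Rect(A)$ with the integer rectifiable $(d-1)$-currents of finite mass, and $\curl$ with the boundary operator up to a sign. If $L\in\Rect(A)$ and $\curl L$ is a measure, then $|\curl L|$ is the mass measure of the boundary. It is concentrated on a countably $\Hs^{d-2}$-rectifiable set~\cite[4.2.16]{Fed}. We use the norms
\begin{align*}
\|\mu\|_{\flat,A}&:=\inf\{|\sigma|(A):\ \sigma\text{ a vector measure with }\curl\sigma=\mu\text{ in }A\},\\
\|m\|_*&:=\sup\{\langle m,\phi\rangle:\ \phi\in C^1_c(\Omega;\R^d),\ \|\phi\|_{C^1}\le1\}.
\end{align*}
For measures with equibounded total variation on $\Omega$, convergence in $\|\cdot\|_*$ is equivalent to weak$^*$ convergence.

\subsection{Spin fields}
A spin field is identified with the function equal to $u(x)$ on the cell $Q_\e(x):=x+[-\frac\e2,\frac\e2)^d$. For a bond $b=(x,x+\e e_\ell)$ we set $\delta_bu:=u(x+\e e_\ell)-u(x)$, and we define $a_b(u)\in(-\pi,\pi]$ by $u(x+\e e_\ell)=e^{\iota a_b(u)}u(x)$. We say that $b$ is in $A$ if both endpoints are. We put $E_\e(u,A):=\sum_{b\text{ in }A}\e^d|\delta_bu|^2$, so that $E_\e(u)=E_\e(u,\Omega)$.

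Let $S_b$ be the face shared by the two cells of $b$. We define
\[
m_u:=\sum_{b=(x,x+\e e_\ell)}a_b(u)\,e_\ell\,\Hs^{d-1}\mres S_b,\qquad\mu_u:=\frac1{2\pi}\curl m_u .
\]
Thus $\mu_u$ carries the winding number of $u$ around each plaquette on the dual $(d-2)$-face. We also need the vector field $j_\e(u)$ whose $\ell$-th component on $Q_\e(x)$ is $a_b(u)/\e$ if $b=(x,x+\e e_\ell)$ is in $\Omega$, and is zero otherwise.

\subsection{Admissible pairs}
For $BV$ functions we follow~\cite{AFP}. We write $E(u,A)$ for the functional of Theorem~\ref{t.old} on $A$.

\begin{lemma}\label{l.pairs}
\begin{itemize}[leftmargin=*]
\item[a)] If $(u,m),(u',m')\in\A(A)$, then $(uu',m+m'),(\bar u,-m)\in\A(A)$. The class $\A(A)$ contains $(u,m_u)$ for every spin field $u$, and $(w,j(w))$ for every $w\in W^{1,1}(A;\Sone)$.
\item[b)] If $(u,m)\in\A(A)$, then $|m|$ vanishes on $\Hs^{d-1}$-null sets, $|\D u|\le|m|$, and $E(u,A)\le|m|_1(A)$. For every $u\in BV(A;\Sone)$ some $m$ gives equality in the last inequality.
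\item[c)] If $|m|(\Omega)<\infty$ and $(u,m)\in\A(B)$ for all balls $B\cc\Omega$, then $(u,m)\in\A(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $u\in BV(A;\Sone)$ has a lifting $\varphi\in BV(A)$~\cite{DI}. Two liftings differ by a function in $BV(A;2\pi\Z)$, whose derivative lies in $2\pi\Rect(A)$. Hence $(u,m)$ is admissible if and only if $m-\D\varphi\in2\pi\Rect(A)$ for one, and then for every, $BV$ lifting.

For a spin field we take $\varphi$ constant on cells. For $w\in W^{1,1}$ the chain rule shows that $\nabla\varphi=j(w)$, $\D^{(c)}\varphi=0$, and $\varphi^+-\varphi^-\in2\pi\Z$. This proves a).

In general the chain rule gives $|\partial_\ell u|=|\partial_\ell\varphi|$ for the approximate gradients, and the same identity for the Cantor parts. The remaining part of $m$ has density $(\varphi^+-\varphi^-+2\pi k)\nu$ with respect to $\Hs^{d-1}$ on a rectifiable set, and
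\[
\min_{k\in\Z}|\varphi^+-\varphi^-+2\pi k|=\geo(u^-,u^+).
\]
A minimizing $k$ satisfies $\pi|k|\le|\varphi^+-\varphi^-|$, so it is integrable. This proves b).

In c) we have $u\in BV(\Omega;\Sone)$ by b), and we apply the criterion above to a lifting on $\Omega$.
\end{proof}

\begin{lemma}\label{l.closure}
Let $B$ be a ball and let $\Sigma$ be a closed smooth $(d-2)$-manifold, possibly empty. Let $(u_k,m_k),(v,n)\in\A(B)$. Assume that $\|\curl(m_k-n)\|_{\flat,B}\to0$, that $u_k\to u$ in $L^1(B)$, and that $m_k\wstar m$ locally in $B\sm\Sigma$. Then there is $\chi\in BV_{\rm loc}(B\sm\Sigma)$ such that
\[
u=ve^{\iota\chi},\qquad m=n+\D\chi\qquad\text{in }B\sm\Sigma .
\]
If moreover $|m|(B\sm\Sigma)<\infty$ and $m$ is extended by zero, then $(u,m)\in\A(B)$ and $\curl m=\curl n$ in $B$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma, $m_k-n=\sigma_k+\D\chi_k$ with $|\sigma_k|(B)\to0$ and $\chi_k\in BV(B)$. The pair $(u_k\bar ve^{-\iota\chi_k},\sigma_k)$ is admissible, so $|\D(u_k\bar ve^{-\iota\chi_k})|(B)\to0$ by Lemma~\ref{l.pairs}. The set $B\sm\Sigma$ is connected and the measures $\D\chi_k$ are locally bounded there. After subtracting constants and passing to a subsequence, $\chi_k\to\chi$ in $L^1_{\rm loc}(B\sm\Sigma)$. Then $\D\chi=m-n$, and $u\bar ve^{-\iota\chi}$ is a constant, which we absorb in $\chi$.

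Let now $|m|(B\sm\Sigma)<\infty$. Since $\Hs^{d-1}(\Sigma)=0$, the truncations of $\chi$ belong to $BV(B)$ and have variation at most $|m-n|(B\sm\Sigma)$. The Poincar\'e inequality gives $\chi\in BV(B)$. Neither $n$ nor $\D\chi$ charges $\Sigma$, so $m=n+\D\chi$ in $B$.
\end{proof}

\subsection{Known results}
We take two facts from~\cite[Lemmas 3.1 and 3.2]{COR}. First, $E(\cdot,A)$ is lower semicontinuous in $L^1$. Second, $\sin^2(k\theta/2)\ge k\sin^2(\theta/2)$ for $k\in\mathbb N$ and $0\le k\theta\le\pi$. For a clock field $u$, for $A\cc A'$, and for $\e$ small, the latter gives
\begin{equation}\label{e.sine}
\frac1{\e\theta_\e}E_\e(u,A')\ge\frac{4\sin^2(\theta_\e/2)}{\theta_\e^2}\,|m_u|_1(A).
\end{equation}
The prefactor on the right tends to $1$.

Next, for a fixed $\kappa>0$, let
\[
GL_\e(w,A):=\int_A|\nabla w|^2+\frac\kappa{\e^2}(1-|w|^2)^2\dd x .
\]

\begin{theorem}[{\cite[Theorem 1.1]{ABO}; see also~\cite{JS}}]\label{t.ABO}
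Let $GL_\e(w_\e,A)\le C|\log\e|$ and let $B\cc A$ be a ball. There are a subsequence and $R\in\Rect(B)$ such that
\[
\|\curl(j(w_\e)-2\pi R)\|_{\flat,B}\to0,\qquad2\pi|\curl R|(B)\le\liminf_{\e\to0}\frac{GL_\e(w_\e,A)}{|\log\e|}.
\]
\end{theorem}

Let $B^2_s\subset\R^2$ be the disc of radius $s$ centered at $0$. By~\cite[Theorem 4.1]{AP}, if $\curl j(w_\e)\to2\pi\delta_0$ in the flat norm of $B^2_1$, then $\liminf_\e(GL_\e(w_\e,B^2_1)-2\pi|\log\e|)>-\infty$. Consequently there are $c_0,C_0>0$ such that, for all $s,\e>0$ and $w\in H^1(B^2_s;\R^2)$,
\begin{equation}\label{e.2d}
\|\curl j(w)-2\pi\delta_0\|_{\flat,B^2_s}\le c_0s\quad\Longrightarrow\quad GL_\e(w,B^2_s)\ge2\pi\log\frac s\e-C_0 .
\end{equation}
Indeed, by scaling we may take $s=1$. Counterexamples $(w_k,\e_k)$ for $c_0=1/k$ and $C_0=k$ would have $\e_k\to0$, because $GL_\e\ge0$, and would contradict the quoted result.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{ADGP}}]\label{t.XY}
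Let $d=2$. There is $\gamma\in\R$ with the following properties.
\begin{itemize}[leftmargin=*]
\item[a)] The least value of $E_1(V,B^2_R)$ among $V\colon\Z^2\to\Sone$ equal to $x/|x|$ on the discrete boundary of $B^2_R$ is $2\pi\log R+\gamma+o(1)$ as $R\to\infty$.
\item[b)] If spin fields $u_\e$ satisfy $\mu_{u_\e}\to\pm\delta_{x_0}$ in the flat norm of $B_r(x_0)$, then
\[
\liminf_{\e\to0}\Big(\e^{-2}E_\e(u_\e,B_r(x_0))-2\pi\log\frac r\e\Big)\ge\gamma .
\]
\end{itemize}
\end{theorem}

The vorticity in~\cite{ADGP} may differ from $\mu_u$ next to the boundary and to bonds with antipodal spins. The difference is $O(E_\e/\e)$ in the flat norm and plays no role.

\section{Passing between the lattice and the continuum}

We begin with the rounding argument. Note that $g_\alpha$ is even, that $0\le g_\alpha(t)\le\min\{\alpha|t|,\alpha^2/4\}$, and that $g_\alpha(t)$ is jointly continuous in $(\alpha,t)\in[0,\infty)\times\R$.

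\begin{lemma}[Rounding]\label{l.round}
For every spin field $v$ there is a clock field $u$ with $\geo(u,v)\le\theta_\e$ everywhere and
\[
E_\e(u)\le E_\e(v)+\e^2\int_{\R^d}\sum_{\ell=1}^dg_{\theta_\e/\e}\big(j_\e(v)_\ell\big)\dd x .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_\e$ and $v=e^{\iota\varphi}$. For $s\in[0,1)$ let $u^s:=\exp(\iota\theta\lfloor\varphi/\theta+s\rfloor)$. Then $\geo(u^s,v)\le\theta$. Since $2\pi/\theta$ is an integer, $u^s$ does not depend on the choice of $\varphi$.

Fix a bond $b$ and write $a:=a_b(v)=(k+\tau)\theta$ with $k\in\Z$ and $\tau\in[0,1)$. Choose the phases at its endpoints so that they differ by $a$. The difference $Y(s)$ of the rounded phases is $(k+1)\theta$ on a set of measure $\tau$ and is $k\theta$ otherwise. It has mean $a$ and variance $g_\theta(a)$. The function $P(t):=2-2\cos t$ satisfies $P''\le2$, so $P(Y)\le P(a)+P'(a)(Y-a)+(Y-a)^2$. Therefore
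\[
\int_0^1|\delta_bu^s|^2\dd s\le|\delta_bv|^2+g_\theta(a)=|\delta_bv|^2+\e^2g_{\theta/\e}(a/\e).
\]
We sum over the bonds in $\Omega$ and choose $s$ such that $E_\e(u^s)$ does not exceed its mean.
\end{proof}

We shall discretize the following maps. Let $U$ be a bounded open neighborhood of $\ol\Omega$, let $\Sigma$ be a compact set, possibly empty, and let $\rho:=\min\{1,\dist(\cdot,\Sigma)\}$. We call $w\in C^\infty(U\sm\Sigma;\Sone)$ a \emph{model map} if
\[
|\{\rho<r\}|\le Cr^2\quad(0<r<1),\qquad|j(w)|\le C\rho^{-1},\qquad|\nabla j(w)|\le C\rho^{-2}.
\]
Such a map belongs to $W^{1,1}(U;\Sone)$. We set $I_\e(w):=\int_{U\cap\{\rho>\e\}}|\nabla w|^2\dd x$.

\begin{lemma}[Sampling]\label{l.sample}
Let $w$ be a model map.
\begin{itemize}[leftmargin=*]
\item[a)] Let $u_\e$ be spin fields with $\geo(u_\e,w)\le\theta_\e+C\e/\rho$ at the lattice points outside $\Sigma$ in a fixed neighborhood of $\ol\Omega$. Then
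\[
\|u_\e-w\|_{L^1(\Omega)}+\|m_{u_\e}-j(w)\|_*\to0,\qquad\|\curl(m_{u_\e}-j(w))\|_{\flat,\Omega}\le C\e .
\]
\item[b)] There are clock fields as in a) such that
\[
E_\e(u_\e)\le\e\theta_\e\Big(\int_\Omega|j(w)|_1\dd x+o(1)\Big)+\e^2\big(I_\e(w)+C\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) Call a cell $Q_\e(x)$ that meets $\ol\Omega$ good if $\rho(x)\ge\Lambda\e$, and bad otherwise. Fix $\Lambda$ large. For $\e$ small we can write $u_\e=e^{\iota\xi_\e}w$ with $|\xi_\e|<\pi/2$ on the good cells. Put $\xi_\e:=0$ on the bad ones. Then $u_\e\to w$ and $\xi_\e\to0$ almost everywhere and in $L^1(\Omega)$.

Inside a good cell $\nabla\xi_\e=-j(w)$. Across a face $S_b$ between good cells the jump of $\xi_\e$ lies in $(-\pi,\pi)$, so it equals $a_b(u_\e)$. Hence, in $\Omega$, the measure $\sigma_\e:=m_{u_\e}-j(w)-\D\xi_\e$ is supported in the closed bad cells. There are at most $C\e^{2-d}$ of them, so
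\[
|\sigma_\e|(\Omega)\le C\e^{2-d}\e^{d-1}+C\int_{\{\rho<C\e\}}\rho^{-1}\dd x\le C\e .
\]
This proves a).

b) Let $v_\e$ agree with $w$ at the lattice points of $U\sm\Sigma$ and be arbitrary elsewhere. If the segment of a bond $b$ in $\Omega$ avoids $\Sigma$, then $|a_b(v_\e)|$ is at most the absolute value of the line integral of $j(w)$ along it. Thus
\[
|j_\e(v_\e)_\ell|\le|j(w)_\ell|+C\e\rho^{-2}\qquad\text{on }U\cap\{\rho>2d\e\}.
\]
The set $\{\rho\le2d\e\}$ has measure $O(\e^2)$, and there $|j_\e(v_\e)_\ell|\le\pi/\e$. Moreover, $j_\e(v_\e)$ vanishes outside the $d\e$-neighborhood of $\Omega$. The integrals of $\rho^{-2}$ and $\rho^{-3}$ over $U\cap\{\rho>\e\}$ are $O(|\log\e|)$ and $O(1/\e)$, respectively. We obtain
\[
\int|j_\e(v_\e)|_1\dd x\le\int_\Omega|j(w)|_1\dd x+o(1),\qquad\e^{-2}E_\e(v_\e)\le\int|j_\e(v_\e)|^2\dd x\le I_\e(w)+C .
\]
The claim follows from Lemma~\ref{l.round} and $g_\alpha(t)\le\alpha|t|$.
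\end{proof}

The next lemma fixes the constant $\kappa$ in $GL_\e$. The Dirichlet integral of the affine interpolation already uses up the lattice energy. We make room for the potential by lowering the modulus slightly where the gradient is large.

\begin{lemma}[Comparison]\label{l.GL}
There are $\kappa,C>0$, depending only on $d$, with the following property. Let $A\cc A'$ and let $\e$ be small. For every spin field $u$ there is a Lipschitz map $w\colon A\to\R^2$ such that
\[
GL_\e(w,A)\le\e^{-2}E_\e(u,A'),\qquad\|\curl(m_u-j(w))\|_{\flat,A}\le C\e^{-1}E_\e(u,A').
\]
\end{lemma}

\begin{proof}
\step{1} (Interpolation). Let $O$ be the union of the cubes $x+[0,\e]^d$, $x\in\e\Z^d$, that meet $\ol A$. Divide each cube into the $d!$ simplices $T$ with vertices $x_0=x$ and $x_i=x_{i-1}+\e e_{\ell_i}$, where $(\ell_1,\dots,\ell_d)$ is a permutation. Let $\hat u$ be the piecewise affine interpolation of $u$. On $T$ the function $q:=\e^2|\nabla\hat u|^2$ has the constant value
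\[
q_T=\sum_{i=1}^d|u(x_i)-u(x_{i-1})|^2\le4d .
\]
A bond occurs in at most $d!$ of these sums, and $|T|=\e^d/d!$. Hence $\int_Oq\le E_\e(u,A')$. In barycentric coordinates $t_i$ on $T$ we have
\[
p:=1-|\hat u|^2=\sum_{i<k}t_it_k|u(x_i)-u(x_k)|^2 .
\]
Thus $0\le p\le C_1q$ and $\e|\nabla p|\le C_1q$, with $C_1=C_1(d)$.

\step{2} (Lowering the modulus). Let $\delta:=1/(2C_1)$ and $0<c\le1/(4d)$. Define
\[
\eta(x):=c\max_{T\subset O}q_T\,e^{-\delta\dist(x,T)/\e},\qquad w:=(1-\eta)\hat u .
\]
Almost everywhere in $O$ we have $cq\le\eta\le1$ and $\e|\nabla\eta|\le\delta\eta$. Bounding the maximum of the squares by their sum, we find $\int_O\eta^2\le C_2c^2\int_Oq^2$ with $C_2=C_2(d)$. Now
\[
\e^2|\nabla w|^2=(1-\eta)^2q+\e^2(1-\eta)\nabla\eta\cdot\nabla p+\e^2|\hat u|^2|\nabla\eta|^2\le q-\tfrac12\eta q+\delta^2\eta^2 .
\]
Fix $c$ so small that $\delta^2C_2c\le1/4$. Then
\[
\e^2\int_O|\nabla w|^2\le\int_Oq-\frac c4\int_Oq^2 .
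\]
Since $0\le1-|w|^2\le p+2\eta$, we also have $\int_O(1-|w|^2)^2\le C_3\int_Oq^2$. The first claim follows with $\kappa:=c/(4C_3)$.

\step{3} (Vorticity). From $j(w)=(1-\eta)^2j(\hat u)$ and $q^2\le4dq$ we get
\[
\|j(w)-j(\hat u)\|_{L^1(O)}\le2\|\eta\|_{L^2(O)}\|\nabla\hat u\|_{L^2(O)}\le C\e^{-1}\int_Oq .
\]
Let $\zeta:=\hat u\times u$, where $u$ is piecewise constant. For $b=(x,x+\e e_\ell)$ we have $u(x)\times\delta_bu=\sin a_b(u)$. The product rule therefore gives
\[
m_u-j(\hat u)-\D\zeta=(u-\hat u)\times\nabla\hat u+\sum_b\big[a_b(u)-\sin a_b(u)-(\hat u-u(x))\times\delta_bu\big]e_\ell\,\Hs^{d-1}\mres S_b .
\]
Fix a cube of $O$ and let $\bar q$ be the sum of $|\delta_bu|^2$ over its edges. In this cube $|u-\hat u|+\e|\nabla\hat u|\le C\bar q^{1/2}$, and each bracket is bounded by $C\bar q$. So the right-hand side has mass at most $C\e^{d-1}\bar q$ there. We sum over the cubes and use $\curl\D\zeta=0$.
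\end{proof}

\section{Joint limit in the total variation scaling}

In this section we prove Theorem~\ref{t.main}. We assume $\e\ll\theta_\e$ and $\lambda_\e\to\lambda$.

\begin{proposition}[Lower bound and compactness]\label{p.lower}
Let $u_\e$ be clock fields with $\frac1{\e\theta_\e}E_\e(u_\e)\to\Lambda<\infty$. Along a subsequence, $u_\e\to u\in BV(\Omega;\Sone)$ in $L^1$ and $m_{u_\e}\wstar m$ locally in $\Omega$. For such limits $E(u)\le\Lambda$. If $\lambda>0$, then $(u,m)\in\A(\Omega)$ and
\[
|m|_1(\Omega)+\lambda|\curl m|(\Omega)\le\Lambda .
\]
\end{proposition}

\begin{proof}
By~\eqref{e.sine} and Lemma~\ref{l.pairs}, for every $A\cc\Omega$,
\[
|\D u_\e|(A)\le E(u_\e,A)\le|m_{u_\e}|_1(A)\le\Lambda+o(1).
\]
Since $|u_\e|=1$, this gives compactness. Lower semicontinuity gives $E(u)\le\Lambda$.

Let $\lambda>0$. Let $\nu_\e$ be the measure that places the mass $\e^{d-1}\theta_\e^{-1}|\delta_bu_\e|^2$ at the midpoint of each bond $b$ in $\Omega$. We may assume that $\nu_\e\wstar\nu$ in $\Omega$, where $\nu(\Omega)\le\Lambda$. By~\eqref{e.sine}, $|m|_1\le\nu$.

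Fix a ball $B$ and sets with $B\cc A\cc A'\cc\Omega$. Lemma~\ref{l.GL} provides maps $w_\e$ with
\[
\frac{GL_\e(w_\e,A)}{|\log\e|}\le\frac1{\lambda_\e}\,\frac{E_\e(u_\e,A')}{\e\theta_\e},\qquad\|\curl(m_{u_\e}-j(w_\e))\|_{\flat,A}\le C\theta_\e .
\]
By Theorem~\ref{t.ABO} there is $R\in\Rect(B)$ such that, along a further subsequence,
\[
\|\curl(m_{u_\e}-2\pi R)\|_{\flat,B}\to0,\qquad2\pi|\curl R|(B)\le\nu(\ol{A'})/\lambda .
\]
Lemma~\ref{l.closure} with $(v,n)=(1,2\pi R)$ and $\Sigma=\emptyset$ shows that $(u,m)\in\A(B)$ and $\curl m=2\pi\curl R$ in $B$. Since $B$ is arbitrary, $(u,m)\in\A(\Omega)$.

Letting $B$ and $A'$ shrink to a closed ball $K\subset\Omega$, we get $|\curl m|(K)\le\nu(K)/\lambda$. The Vitali--Besicovitch covering theorem then gives $|\curl m|\le\nu/\lambda$. In particular, $\curl m=0$ if $\lambda=\infty$. Finally, $|\curl m|$ is concentrated on an $\Hs^{d-1}$-null set, which $|m|_1$ does not charge. The two lower bounds for $\nu$ are thus mutually singular, and $|m|_1+\lambda|\curl m|\le\nu$.
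\end{proof}

For the upper bound we approximate admissible pairs by model maps. Let $K$ be a compact convex subset of a $(d-2)$-plane, or a closed smooth $(d-2)$-manifold. Its $r$-neighborhood has volume $\pi r^2\Hs^{d-2}(K)+O(r^3)$ as $r\to0$. Set $\rho_K:=\dist(\cdot,K)$ and $h_K:=1/\max\{\rho_K,\e\}$. For bounded $U$ it follows that
\begin{equation}\label{e.tube}
\int_Uh_K\dd x\le C,\qquad\int_Uh_K^2\dd x\le2\pi\Hs^{d-2}(K)|\log\e|+C,
\end{equation}
with $C$ independent of $\e$.

\begin{proposition}[Approximation]\label{p.approx}
Let $(u,m)\in\A(\Omega)$ with $|\curl m|(\Omega)<\infty$, let $f\in L^1(\Omega;\R^d)$, and let $\delta>0$. There is a model map $w$ such that
\begin{gather}
\|w-u\|_{L^1(\Omega)}+\|j(w)-m\|_*<\delta,\qquad\int_\Omega|j(w)+f|_1\dd x<|m+f|_1(\Omega)+\delta,\label{e.app1}\\
\limsup_{\e\to0}\frac{I_\e(w)}{|\log\e|}\le|\curl m|(\Omega)+\delta .\label{e.app2}
\end{gather}
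If $\curl m=0$, then $w$ can be chosen smooth in a neighborhood of $\ol\Omega$.
\end{proposition}

\begin{proof}
\step{1} (Enlarging the domain). Since $\partial\Omega$ is Lipschitz, a partition of unity gives an inward transversal field $X\in C_c^\infty(\R^d;\R^d)$. For small $t>0$ the diffeomorphism $T_t:=\mathrm{id}+tX$ maps $\ol\Omega$ into $\Omega$. We pull back $u$ by $T_t$ as a function, and $m$ and $f$ as $1$-forms. This operation preserves admissibility and commutes with $\curl$. It multiplies the total masses of $|m+f|_1$ and $|\curl m|$ by at most $1+Ct$. As $t\to0$, the pull-backs of $u$ and $f$ converge in $L^1(\Omega)$, and those of $m$ converge in $\|\cdot\|_*$.

We may therefore assume that the data are defined on an open set $\tilde\Omega\supset\ol\Omega$, and prove the estimates with $\tilde\Omega$ on the right-hand sides. Fix $\Omega\cc U\cc U'\cc\tilde\Omega$ and write $u=e^{\iota\varphi}$, $m=\D\varphi+2\pi L$. We restrict $L$ to a suitable sublevel set of $\dist(\cdot,U')$. By slicing~\cite[4.2.1]{Fed}, we can then assume that $L\in\Rect(\R^d)$ has compact support, that $|\curl L|(\R^d)<\infty$, and that $m=\D\varphi+2\pi L$ near $\ol{U'}$.

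\step{2} (Smoothing the phase). Let $\Phi$ be the fundamental solution of $-\Delta$. Define
\[
\omega_L:=2\pi\sum_h\partial_h\Phi*L_h,\qquad(H_L)_k:=2\pi\sum_h\partial_h\Phi*(\partial_kL_h-\partial_hL_k).
\]
Both belong to $L^1_{\rm loc}$, and $\D\omega_L=H_L-2\pi L$. Thus $\omega_L\in SBV_{\rm loc}$ has jumps in $2\pi\Z$. By the chain rule, $e^{\iota\omega_L}\in W^{1,1}_{\rm loc}$ and $j(e^{\iota\omega_L})=H_L$. In particular, $e^{\iota\omega_L}$ is smooth outside the support of $\curl L$.

Let $\psi:=\varphi-\omega_L$, so that $m=\D\psi+H_L$ in $U'$. Denote mollification at scale $s$ by a subscript. For small $s$ we have, in $U$,
\[
\nabla\psi_s+H_L+f=(m+f)_s+(H_L+f)-(H_L+f)_s .
\]
The difference of the last two terms tends to $0$ in $L^1(U)$. Hence $e^{\iota(\psi_s+\omega_L)}$ satisfies~\eqref{e.app1} for a small $s$, which we now fix. If $\curl m=0$, this map is smooth near $\ol U$ and the proof is complete.

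\step{3} (Polyhedral vortices). By~\cite[4.2.20]{Fed} there are integer polyhedral chains $P_n\in\Rect(\R^d)$, with equibounded supports and masses, such that
\begin{equation}\label{e.poly}
P_n\wstar L,\qquad|\curl P_n|(\R^d)\to|\curl L|(\R^d).
\end{equation}
We can arrange that the boundary of $P_n$ is a sum of $(d-2)$-simplices of multiplicity one whose pairwise intersections are $\Hs^{d-2}$-null. To see this, write the boundary as a sum of non-overlapping oriented simplices $K$, each repeated according to its multiplicity. For each copy of $K$ choose a point $y$ close to its barycenter. Add to $P_n$ the simplex $\mathrm{conv}(K\cup\{y\})$, oriented so that this copy of $K$ is replaced by the other facets. We choose the points one after another, outside the $(d-2)$-planes spanned by all boundary simplices introduced before. The new facets then span distinct planes. The masses of the chain and of its boundary change as little as we wish, so~\eqref{e.poly} is preserved. After a subdivision, all boundary simplices have diameter less than $\dist(U,\partial U')$.

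Convolution with a locally integrable kernel maps weakly$^*$ convergent measures with equibounded supports to sequences that converge in $L^1_{\rm loc}$. This is seen by approximating the kernel by continuous ones. Hence $\omega_{P_n}\to\omega_L$ and $H_{P_n}\to H_L$ in $L^1(U)$. Moreover, \eqref{e.poly} implies $|\curl P_n|\wstar|\curl L|$. For $P=P_n$ with $n$ large, the map
\[
w:=e^{\iota(\psi_s+\omega_P)}
\]
therefore satisfies~\eqref{e.app1}, and the family $\mathcal K$ of boundary simplices of $P$ that meet $\ol U$ satisfies
\begin{equation}\label{e.mass}
2\pi\sum_{K\in\mathcal K}\Hs^{d-2}(K)\le2\pi|\curl P|(\ol{U'})\le|\curl m|(\tilde\Omega)+\delta .
\end{equation}

\step{4} (The field of one simplex). The contribution of a simplex $K$ to $H_P$ is
\[
H^K(x)=2\pi\int_K\big[n_1(n_2\cdot\nabla\Phi)-n_2(n_1\cdot\nabla\Phi)\big](x-y)\dd\Hs^{d-2}(y),
\]
where $n_1,n_2$ are orthonormal normals to $K$. Recall that $\nabla\Phi(z)=-z/(|\mathbb S^{d-1}||z|^d)$. The component of $x-y$ normal to $K$ has length at most $\rho_K=\rho_K(x)$. If $y_0$ is the point of $K$ closest to $x$, convexity gives $|x-y|^2\ge\rho_K^2+|y-y_0|^2$ for $y\in K$. Hence
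\[
|H^K(x)|\le\frac{2\pi}{|\mathbb S^{d-1}|}\int_{\R^{d-2}}\frac{\rho_K\dd z}{(\rho_K^2+|z|^2)^{d/2}}=\frac1{\rho_K}.
\]
In the same way $|\nabla H^K|\le C\rho_K^{-2}$. Thus $w$ is a model map with $\Sigma=\bigcup\mathcal K$, and
\[
I_\e(w)\le\int_U\Big(C+\sum_{K\in\mathcal K}h_K\Big)^2\dd x .
\]

\step{5} (Interaction of two simplices). By~\eqref{e.tube} and~\eqref{e.mass}, the bound~\eqref{e.app2} follows once we show that $\int_Uh_Kh_{K'}=o(|\log\e|)$ for $K\ne K'$. If $K\cap K'=\emptyset$, the integral is bounded. Otherwise let $O_r$ be the $r$-neighborhood of $K\cap K'$. Outside $O_r$, at each point one of the two factors is at most $C_r$. So this region gives a bounded contribution. In $O_r$ we have $h_K=h_{K_r}$, where $K_r:=K\cap\ol{O_{2r}}$ is convex. By the Cauchy--Schwarz inequality and~\eqref{e.tube},
\[
\limsup_{\e\to0}\frac1{|\log\e|}\int_Uh_Kh_{K'}\dd x\le2\pi\big(\Hs^{d-2}(K_r)\,\Hs^{d-2}(K')\big)^{1/2}.
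\]
The right-hand side vanishes as $r\to0$, because $\Hs^{d-2}(K\cap K')=0$.
\end{proof}

\begin{proposition}[Upper bound]\label{p.upper}
Let $(u,m)\in\A(\Omega)$ with $\lambda|\curl m|(\Omega)<\infty$. There are clock fields with $u_\e\to u$ in $L^1$, $\|m_{u_\e}-m\|_*\to0$, and
\[
\limsup_{\e\to0}\frac1{\e\theta_\e}E_\e(u_\e)\le|m|_1(\Omega)+\lambda|\curl m|(\Omega).
\]
\end{proposition}

\begin{proof}
We may assume that $|\curl m|(\Omega)<\infty$. This needs an argument only for $\lambda=0$. In that case we write $m=\D\varphi+2\pi L$ and approximate $L$ in mass by integral currents~\cite[4.1.24]{Fed}, which does not change $u$.

Let $w$ be given by Proposition~\ref{p.approx} with $f=0$. The clock fields of Lemma~\ref{l.sample} satisfy
\[
\frac1{\e\theta_\e}E_\e(u_\e)\le\int_\Omega|j(w)|_1\dd x+\frac\e{\theta_\e}I_\e(w)+o(1).
\]
If $\lambda<\infty$, the second term has upper limit at most $\lambda(|\curl m|(\Omega)+\delta)$. If $\lambda=\infty$, then $\curl m=0$, so $I_\e(w)$ is bounded and the second term tends to $0$. A diagonal argument as $\delta\to0$ concludes the proof.
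\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Lemma~\ref{l.pairs}\,b) gives $\mathcal E_0=E$. Taking $m=\D\varphi$ for a lifting $\varphi$ shows that $\mathcal E_\lambda$ is finite on $BV(\Omega;\Sone)$. Statements i)--iii) now follow from Propositions~\ref{p.lower} and~\ref{p.upper} and a diagonal argument.

Let $\lambda>0$ and $u\in W^{1,1}(\Omega;\Sone)$. The admissible measures are $m=j(u)+2\pi L$ with $L\in\Rect(\Omega)$, and $|m|_1(\Omega)=E(u)+2\pi|L|_1(\Omega)$. If $\mathcal E_\lambda(u)=E(u)$, then both $L$ and $\curl m$ tend to zero along a minimizing sequence, so $\curl j(u)=0$. This fails for a translate of $(x_1,x_2)/|(x_1,x_2)|$ whose singular set meets $\Omega$. Hence $\mathcal E_\lambda\ne E$.
\end{proof}

\section{Excess energy around a vortex manifold}

Let $\mu$, $\Sigma$, and $Z$ be as in~\eqref{e.regular}. Near $\ol\Omega$ we replace $Z$ by $(\nabla Z\nabla Z^T+|Z|^2\mathrm{Id})^{-1/2}Z$. This does not change $\mu$, and it makes $n_i:=\nabla Z_i$, $i=1,2$, orthonormal on $\Sigma$. Near $\Sigma$ we then have $|Z|=\rho_\Sigma+O(\rho_\Sigma^2)$, and $\nabla Z$ has operator norm $1+O(\rho_\Sigma)$. Consequently $v:=Z/|Z|$ is a model map with
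\begin{equation}\label{e.v}
\curl j(v)=2\pi\mu,\qquad|\nabla v|\le\rho_\Sigma^{-1}+C .
\end{equation}
Let $\Sigma_r:=\{\rho_\Sigma<r\}$. The following estimate holds for all $\Sone$-valued fields.

\begin{lemma}\label{l.tube}
For every small $r>0$ there is $C_r$ such that, for $\e$ small and every spin field $u$,
\[
\e^{-2}E_\e(u,\Sigma_{2r})\ge\big(2\pi\Hs^{d-2}(\Sigma)-C_r\|\mu_u-\mu\|_{\flat,\Sigma_r}\big)|\log\e|-C_r .
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is at most $2\pi\Hs^{d-2}(\Sigma)|\log\e|$. Let $w$ be given by Lemma~\ref{l.GL} with $A=\Sigma_r$ and $A'=\Sigma_{2r}$. There is a measure $\sigma$ such that the $1$-form $j(w)-j(v)-\sigma$ is closed in $\Sigma_r$ and
\begin{equation}\label{e.sigma}
|\sigma|(\Sigma_r)\le2\pi\|\mu_u-\mu\|_{\flat,\Sigma_r}+C\e|\log\e| .
\end{equation}
We parametrize $\Sigma_r$ by $\Psi(y,z):=y+z_1n_1(y)+z_2n_2(y)$, where $(y,z)\in\Sigma\times B^2_r$. The Jacobian of $\Psi$ is at least $1-C_1|z|$, and we take $r<\min\{1,1/C_1\}$. Let $w^y:=w(\Psi(y,\cdot))$ and define $v^y$ likewise. Since $Z(\Psi(y,z))=z+O(|z|^2)$, we have $\curl j(v^y)=2\pi\delta_0$.

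Pull back the closed form by $\Psi$, and let $\sigma'$ consist of the two $z$-components of the pull-back of $\sigma$. The $\mathrm dz_1\wedge\mathrm dz_2$ component of the closedness condition reads
\[
\curl_z\big(j(w^y)-j(v^y)-\sigma'\big)=0\qquad\text{on }\Sigma\times B^2_r .
\]
It contains no derivative in $y$. We disintegrate $\sigma'$ in $y$ and keep the part whose marginal is absolutely continuous with respect to $\Hs^{d-2}\mres\Sigma$. This gives measures $\sigma^y$ on $B^2_r$ with $\curl\sigma^y=\curl j(w^y)-2\pi\delta_0$ for almost every $y$. Their masses $\beta(y):=|\sigma^y|(B^2_r)$ satisfy $\int_\Sigma\beta\dd\Hs^{d-2}\le C|\sigma|(\Sigma_r)$.

By~\eqref{e.2d}, for $0<s\le r$,
\[
J(y,s):=GL_\e(w^y,B^2_s)\ge2\pi|\log\e|\,\mathbf 1_{\{\beta(y)\le c_0s\}}-2\pi|\log s|-C_0 .
\]
We have $|\nabla_zw^y|\le|\nabla w|\circ\Psi$ and $1-C_1|z|=1-C_1r+C_1\int_{|z|}^r\dd s$. Hence
\[
GL_\e(w,\Sigma_r)\ge\int_\Sigma\Big[(1-C_1r)J(y,r)+C_1\int_0^rJ(y,s)\dd s\Big]\dd\Hs^{d-2}(y).
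\]
Now $\mathbf 1_{\{\beta\le c_0r\}}\ge1-\beta/(c_0r)$ and $\int_0^r\mathbf 1_{\{\beta\le c_0s\}}\dd s\ge r-\beta/c_0$. So the bracket is at least $2\pi|\log\e|(1-C_r\beta(y))-C_r$. We integrate in $y$ and use~\eqref{e.sigma} and Lemma~\ref{l.GL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.excess}]
\step{1} (Lower bound and compactness). Multiply the estimate of Lemma~\ref{l.tube} by $\e/\theta_\e$. By~\eqref{e.rate} and $\e\ll\theta_\e$, for every small $r$ we obtain
\[
\frac1{\e\theta_\e}E_\e(u_\e,\Omega\sm\ol{\Sigma_{2r}})\le G_\e(u_\e)+o(1).
\]
We may pass to a subsequence with $G_\e(u_\e)\to\Lambda\in[0,\infty)$. By~\eqref{e.sine} and a diagonal argument, along a further subsequence $u_\e\to u$ in $L^1(\Omega)$ and $m_{u_\e}\wstar m$ locally in $\Omega\sm\Sigma$, with $|m|_1(\Omega\sm\Sigma)\le\Lambda$. Extend $m$ by zero. We apply Lemma~\ref{l.closure} with the pair $(v,j(v))$ on every ball $B\cc\Omega$. It follows that $(u,m)\in\A(\Omega)$ and $\curl m=2\pi\mu$. Hence $u\in BV(\Omega;\Sone)$ and $G(u)\le\Lambda$.

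\step{2} (Upper bound). Let $(u,m)\in\A(\Omega)$ with $\curl m=2\pi\mu$. Such pairs exist: take $m=j(v)+\D\chi$, where $\chi$ is a $BV$ lifting of $u\bar v$. We apply Proposition~\ref{p.approx} to the curl-free pair $(u\bar v,m-j(v))$ with $f=j(v)$. It gives a map $w_0$ that is smooth near $\ol\Omega$. The model map $w:=vw_0$ satisfies
\[
\|w-u\|_{L^1(\Omega)}<\delta,\qquad\int_\Omega|j(w)|_1\dd x<|m|_1(\Omega)+\delta,\qquad\curl j(w)=2\pi\mu .
\]
By~\eqref{e.v} and~\eqref{e.tube}, $I_\e(w)\le2\pi\Hs^{d-2}(\Sigma)|\log\e|+C$. Lemma~\ref{l.sample} yields clock fields $u_\e\to w$ with
\[
\lambda_\e\|\mu_{u_\e}-\mu\|_{\flat,\Omega}\le C\e\lambda_\e\to0,\qquad\limsup_{\e\to0}G_\e(u_\e)\le|m|_1(\Omega)+\delta .
\]
We conclude by a diagonal argument in $\delta$ and $m$.
\end{proof}

\begin{remark}\label{r.sharp}
If $d\ge3$ and $\Sigma\ne\emptyset$, the lower bound fails when the quantity in~\eqref{e.rate} is merely bounded. Fix $c>0$ and let $t_\e:=c/\lambda_\e$. The maps $v(\cdot/(1-t_\e))$ are model maps with uniform constants and singular sets $(1-t_\e)\Sigma$. By the homotopy formula, their vorticities are at flat distance $O(t_\e)$ from $\mu$. The proof of Lemma~\ref{l.sample} gives clock fields $u_\e\to v$ with $\lambda_\e\|\mu_{u_\e}-\mu\|_{\flat,\Omega}$ bounded and
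\[
\limsup_{\e\to0}G_\e(u_\e)\le\int_\Omega|j(v)|_1\dd x-2\pi c\,(d-2)\Hs^{d-2}(\Sigma).
\]
This is negative for large $c$, whereas $G\ge0$.
\end{remark}

\section{Joint limit in the Dirichlet scaling}

In this section we assume $\alpha_\e:=\theta_\e/\e\to\alpha\in[0,\infty)$ and prove Theorem~\ref{t.alpha}. We start with the lower bound away from the vortices.

\begin{lemma}\label{l.bulk}
Let $A\subset\Omega$ and let $u_\e$ be clock fields with $\e^{-2}E_\e(u_\e,A)\le C$. Along a subsequence, $u_\e\to u\in H^1(A;\Sone)$ in $L^1(A)$, $m_{u_\e}\wstar j(u)$ locally in $A$, and
\[
\liminf_{\e\to0}\e^{-2}E_\e(u_\e,A)\ge\int_A\sum_{\ell=1}^df_\alpha(|\partial_\ell u|)\dd x .
\]
\end{lemma}

\begin{proof}
Let $A'\cc A$. For $\e$ small, the difference quotients $\partial_\ell^\e u_\e:=(u_\e(\cdot+\e e_\ell)-u_\e)/\e$ are bounded in $L^2(A')$ by a constant independent of $A'$. Since $|a_b(u_\e)|\le\frac\pi2|\delta_bu_\e|$, so is $j_\e(u_\e)$. In particular, the measures $|\D u_\e|\le|m_{u_\e}|$ are locally bounded. Along a subsequence, therefore, $u_\e\to u\in H^1(A;\Sone)$ in $L^2(A)$ and $\partial^\e_\ell u_\e\rightharpoonup\partial_\ell u$ in $L^2_{\rm loc}(A)$.

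Fix $\ell$ and let $Y_\e:=j_\e(u_\e)_\ell$. On $A'$ we have $u_\e\times\partial_\ell^\e u_\e=\e^{-1}\sin(\e Y_\e)$, which differs from $Y_\e$ by at most $\e Y_\e^2$. Thus $Y_\e\rightharpoonup j(u)_\ell$ in $L^2(A')$. The measure $m_{u_\e}$ is obtained from $j_\e(u_\e)$ by moving mass over distances $O(\e)$, so $m_{u_\e}\wstar j(u)$ locally.

Let $\tilde Y_\e:=Y_\e\mathbf 1_{\{|Y_\e|\le\e^{-1/2}\}}$. Since $|Y_\e-\tilde Y_\e|\le\sqrt\e\,Y_\e^2$, it has the same weak limit as $Y_\e$. It takes values in $\alpha_\e\Z$, and $|\partial^\e_\ell u_\e|^2\ge(1-\e)\tilde Y_\e^2$. If $\alpha>0$, then
\[
\tilde Y_\e^2=(\alpha_\e/\alpha)^2f_\alpha(\alpha\tilde Y_\e/\alpha_\e),
\]
because $f_\alpha(t)=t^2$ on $\alpha\Z$. If $\alpha=0$, then $\tilde Y_\e^2=f_0(\tilde Y_\e)$. In both cases the convexity of $f_\alpha$ gives $\liminf_\e\int_{A'}|\partial_\ell^\e u_\e|^2\ge\int_{A'}f_\alpha(j(u)_\ell)$. We sum over $\ell$ and let $A'$ increase to $A$.
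\end{proof}

Let $M\ge1$ and fix $s>0$ such that the closed discs $\ol{B_s(x_h)}$ are disjoint and contained in $\Omega$. Suppose that, on each punctured disc,
\begin{equation}\label{e.local}
u=\Big(\frac{x-x_h}{|x-x_h|}\Big)^{d_h}e^{\iota\chi_h},
\end{equation}
where $\chi_h$ is real valued and of class $H^1$ on every annulus $B_s(x_h)\sm\ol{B_r(x_h)}$. The angular derivative of $\chi_h$ has mean zero on almost every circle, so
\begin{equation}\label{e.annulus}
\int_{\Omega_r}|\nabla u|^2\dd x=\int_{\Omega_s}|\nabla u|^2\dd x+2\pi M\log\frac sr+\sum_{h=1}^M\int_{B_s(x_h)\sm B_r(x_h)}|\nabla\chi_h|^2\dd x .
\end{equation}
A map $z\in H^1(\Omega;\Sone)$ satisfies $\curl j(z)=0$, and hence has $H^1$ liftings on balls. So~\eqref{e.annulus} applies to $u=v_\mu z$. Since $g_\alpha$ is bounded and continuous, the limit defining $\mathcal W_\alpha(v_\mu z)$ exists and depends continuously on $z\in H^1(\Omega;\Sone)$. For $M=0$ this is immediate.

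\begin{proof}[Proof of Theorem~\ref{t.alpha}]
\step{1} (Lower bound and compactness). For $M=0$ this is Lemma~\ref{l.bulk}. Let $M\ge1$ and suppose that $W_\e(u_\e)\le\Lambda+o(1)$ along a subsequence. By Theorem~\ref{t.XY}\,b), for every small $r$,
\[
\limsup_{\e\to0}\e^{-2}E_\e(u_\e,\Omega_r)\le\Lambda+2\pi M|\log r|-M\gamma .
\]
By Lemma~\ref{l.bulk} and a diagonal argument, along a further subsequence $u_\e\to u$ in $L^1(\Omega)$ and $m_{u_\e}\wstar j(u)$ locally away from the points $x_h$. Moreover,
\begin{equation}\label{e.lowalpha}
\int_{\Omega_r}\sum_\ell f_\alpha(|\partial_\ell u|)\dd x-2\pi M|\log r|+M\gamma\le\Lambda .
\end{equation}
Lemma~\ref{l.closure}, applied on $B_s(x_h)$ with the pair $(v_\mu,j(v_\mu))$ and $\Sigma=\{x_h\}$, shows that $u$ has the form~\eqref{e.local}. Since $f_\alpha(t)\ge t^2$, the relations~\eqref{e.annulus} and~\eqref{e.lowalpha} give $\nabla\chi_h\in L^2(B_s(x_h))$. Hence $u\in X_\mu$. Letting $r\to0$ in~\eqref{e.lowalpha}, we get $\mathcal W_\alpha(u)\le\Lambda$.

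\step{2} (Reduction to smooth maps). Let $u=v_\mu z$. Composing $z$ with the maps $T_t$ from the proof of Proposition~\ref{p.approx}, we approximate it in $H^1$ by maps defined near $\ol\Omega$. We then mollify their local liftings. These are unique up to constants in $2\pi\Z$, so the result is a well-defined smooth $\Sone$-valued map.

If $M\ge1$, we also replace the smooth function $\chi_h$ in~\eqref{e.local} by $\chi_h(x_h)+\phi_r(\chi_h-\chi_h(x_h))$. Here $\phi_r$ is a cut-off function that vanishes on $B_{2r}(x_h)$, equals $1$ outside $B_{4r}(x_h)$, and satisfies $|\nabla\phi_r|\le C/r$. The change is $O(r)$ in $H^1$. By the continuity of $\mathcal W_\alpha$ and a diagonal argument, we may thus assume that $z$ is smooth near $\ol\Omega$ and that $e^{\iota\chi_h}$ equals a constant $c_h$ on $B_{2r}(x_h)$. Then $u$ is a model map.

\step{3} (Construction). Let $\delta>0$. If $M\ge1$, take a minimizer in Theorem~\ref{t.XY}\,a) for a large radius $R_0$ and extend it by $x/|x|$. The additional bonds in $B^2_R$ contribute at most $2\pi\log(R/R_0)+C/R_0$. We obtain a field $V\colon\Z^2\to\Sone$, equal to $x/|x|$ outside a finite set, such that
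\[
\limsup_{R\to\infty}\big(E_1(V,B^2_R)-2\pi\log R\big)\le\gamma+\delta .
\]
Let $x_h^\e$ be a lattice point closest to $x_h$. Let $\Theta_\e$ be a smooth diffeomorphism with $\|\Theta_\e-\mathrm{id}\|_{C^2}\le C\e$ that equals $x\mapsto x+x_h-x_h^\e$ on $B_{2r}(x_h)$. At the lattice points near $\ol\Omega$ we define
\[
v_\e(x):=\begin{cases}c_hV\big((x-x^\e_h)/\e\big)^{d_h}&\text{if }x\in B_r(x_h^\e),\\ u(\Theta_\e(x))&\text{otherwise.}\end{cases}
\]
In $B_r(x_h^\e)$ the two formulas agree except within distance $O(\e)$ of $x_h$. If $M=0$, we simply take $v_\e=u$ at the lattice points.

The bonds in $B_r(x_h^\e)$ contribute $E_1(V,B^2_{r/\e})$ to $\e^{-2}E_\e(v_\e)$. The other bonds give a Riemann sum for $\int_{\Omega_r}|\nabla u|^2\dd x$. By~\eqref{e.annulus},
\[
\limsup_{\e\to0}W_\e(v_\e)\le\mathcal W_0(u)+M\delta .
\]
Moreover, $j_\e(v_\e)\to j(u)\mathbf 1_\Omega$ almost everywhere. Let $u_\e$ be obtained from $v_\e$ by Lemma~\ref{l.round}. Dominated convergence gives
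\[
\limsup_{\e\to0}W_\e(u_\e)\le\mathcal W_0(u)+\int_\Omega\sum_\ell g_\alpha(|\partial_\ell u|)\dd x+M\delta=\mathcal W_\alpha(u)+M\delta .
\]
By Lemma~\ref{l.sample}\,a), $u_\e\to u$ in $L^1$ and $\|\mu_{u_\e}-\mu\|_{\flat,\Omega}\to0$. A diagonal argument in $\delta$ completes the proof.
\end{proof}

\end{document}
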